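# A short self-contained proof of Báez-Duarte's arithmetical Nyman–Beurling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove both of Báez-Duarte's arithmetical versions of the Nyman–Beurling theorem, for every $p\in(1,\infty)$, from three elementary identities and textbook analysis. The original proof quotes the prime number theorem with an error term, Littlewood's theorem on the Mertens function, and half of the Nyman–Beurling theorem. We show that the first is unnecessary, and we prove what is needed of the other two. A short appendix, not used in the proof, settles Báez-Duarte's question about subsequences of his approximation.

## 1. The theorem and its history

Write $L^p=L^p(0,\infty)$, $q=p/(p-1)$ and $\{y\}=y-\lfloor y\rfloor$. Let $\mathcal B$ be the complex linear span of the functions
$$\rho_\theta(x)=\{\theta/x\},\qquad 0<\theta\le1 .$$
Let $\lambda(x)=\log x$ for $0<x\le 1$ and $\lambda(x)=0$ for $x>1$. With $\mu$ the Möbius function, put
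$$M(t)=\sum_{k\le t}\mu(k),\qquad M_1(\theta)=M(1/\theta),\qquad G_n(x)=\int_{1/n}^1M_1(\theta)\rho_\theta(x)\,\frac{d\theta}{\theta}.$$

**Theorem** (Báez-Duarte [1, Theorems A and B]). *For every $p\in(1,\infty)$:*

- **(a)** *If $M_1\in L^p$, then $\lambda\in\overline{\mathcal B}^{L^p}$.*
- **(b)** *If $\lambda\in\overline{\mathcal B}^{L^p}$, then $M_1\in L^r$ for all $r\in(1,p)$.*
- **(c)** *If $\zeta(s)\ne0$ for $\Re s>1/p$, then $\|G_n-\lambda\|_r\to0$ for all $r\in(1,p)$.*
- **(d)** *If $\|G_n-\lambda\|_p\to0$, then $\zeta(s)\neq0$ for $\Re s\ge1/p$.*

### Previous work

The closure criterion is due to Nyman [11] and Beurling [6]. Lee [9] and Balazard–Saias [5] proved analogues of (c) with the indicator function of $(0,1]$ in place of $\lambda$. The later treatments [2, 4, 7] concern the closure problem in $L^2$ and do not give (a)–(d). Verjovsky's related $L^p$ criterion [14] again quotes Littlewood's theorem. The simplest earlier proof of the Theorem known to me is the one in [1].

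### What is new

The proof below has two main simplifications.

**The prime number theorem is removed.** In [1], parts (a), (c) and (d) rest on the formula $\lambda=\int_0^1M_1(\theta)\rho_\theta\,d\theta/\theta$. Its proof uses $M(t)\ll t/\log^2t$ and $\int_1^\infty M(t)t^{-2}dt=0$. We use only a finite identity, with a remainder proportional to $1/x$. When $M_1\in L^p$, the limit of that remainder must vanish because $1/x\notin L^p$.

**The hard implication gets a short proof.** For (b) and (c), [1] quotes Littlewood's theorem [10] that a zero-free half-plane gives a power bound for $M$. The standard proof [13, §§14.2, 14.25] uses the Borel–Carathéodory theorem, Hadamard's three-circles theorem and a truncated Perron formula. We instead apply Vitali's theorem once, and then take a difference of one absolutely convergent integral. That integral inverts the same Mellin transform that proves (d).

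| Purpose | In [1] | Here |
|---|---|---|
| Identifying $\lim G_n$ | Prime number theorem with error term, quoted | $1/x\notin L^p$ |
| Bounding $M$ | Littlewood's theorem, quoted | Proved by Vitali's theorem and one difference |
| Reaching $\overline{\mathcal B}$ | Two Hardy inequalities, Riemann sums, density | Minkowski and Hahn–Banach |
| From closure to zeros | Change of generator, then Nyman–Beurling, quoted | One explicit functional |
| Boundary zeros | Mellin transforms of three arithmetic functions | One Mellin transform |

The only arithmetic facts we assume are that $\sum_{k\mid j}\mu(k)=0$ for $j>1$, and the Euler product for $\Re s>1$.

Several ingredients are inherited. Identity (1) rearranges [1, Lemma 3.2]. The operator in Step 1 and the first inequality in Step 5 also come from [1], and a similar operator bound appears in [3]. Step 3 is Beurling's argument, and the Abelian argument in Step 5 is classical. The idea of applying compactness to $\log|\zeta(z+i\tau)|/\log\tau$ appears in Tao's notes [12].

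## 2. Three identities

For $t\ge1$ put
$$\gamma(t)=\int_1^tM(u)\,\frac{du}{u^2}=\int_{1/t}^1M_1(\theta)\,d\theta,\qquad\text{and let}\qquad Z(s)=s(s-1)\zeta(s).$$
Since $|M(u)|\le u$, we have $|\gamma(t)|\le\log t$.

**First identity.**
$$G_n(x)=\lambda(x)+\frac{\gamma(n)}{x}\qquad(x\ge1/n).\tag{1}$$
Put $y=1/x\le n$ and substitute $\theta=1/t$ to get
$$G_n(x)=y\,\gamma(n)-\int_1^nM(t)\lfloor y/t\rfloor\,\frac{dt}t .$$
The last integral equals
$$\sum_{km\le y}\mu(k)\int_k^{y/m}\frac{dt}{t}=\sum_{j\le y}\log\frac yj\sum_{k\mid j}\mu(k)=-\lambda(x).$$

**Second identity.**
$$Z(s)\int_1^\infty\gamma(t)\,t^{-s}\,dt=1\qquad(\Re s>1).\tag{2}$$
By Fubini's theorem, applied twice, the integral equals
$$\frac1{s-1}\int_1^\infty M(u)u^{-s-1}du=\frac1{s(s-1)}\sum_{k\ge1}\frac{\mu(k)}{k^s}=\frac1{Z(s)} .$$

**Third identity.** For $0<\theta\le1$,
$$\int_0^1\rho_\theta(x)\,x^{s-1}dx=\frac{\theta}{s-1}-\frac{\theta^s\zeta(s)}{s}\qquad(\Re s>0,\ s\ne1).\tag{3}$$
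For $\Re s>1$ this follows from
$$\int_0^1\lfloor\theta/x\rfloor x^{s-1}dx=\sum_{m\ge1}\int_0^{\theta/m}x^{s-1}dx=\frac{\theta^s\zeta(s)}s.$$
The left side of (3) is holomorphic for $\Re s>0$. It therefore continues $\zeta$ to that half-plane, and (3) persists there. The case $\theta=1$ shows that $Z$ is holomorphic for $\Re s>0$, that $Z(1)=1$, and that
$$|\zeta(s)|\le\frac{|s|}{|s-1|}+\frac{|s|}{\Re s}.\tag{4}$$

## 3. Proof of the Theorem

### Step 1. If $M_1\in L^p$, then $G_n\to\lambda$ in $L^p$.

Define
$$Tf(x)=\int_0^\infty f(\theta)\{\theta/x\}\frac{d\theta}\theta=\int_0^\infty f(ux)\{u\}\frac{du}u .$$
Minkowski's integral inequality gives
$$\|Tf\|_p\le\|f\|_p\int_0^\infty\min(u,1)\,u^{-1-1/p}du=(p+q)\|f\|_p .$$
Since $M_1$ is supported in $(0,1]$, it follows that $G_n=T(M_1\mathbf 1_{(1/n,1]})\to TM_1$ in $L^p$.

Also $M_1\in L^1$, so $\gamma(n)$ has a finite limit $c$. By (1), $G_n(x)\to\lambda(x)+c/x$ for every $x>0$. The two limits agree almost everywhere, so $c/x=TM_1-\lambda\in L^p$. This forces $c=0$. ∎

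### Step 2. Each $G_n$ lies in $\overline{\mathcal B}^{L^p}$.

Let $h\in L^q$ satisfy $\int h\rho_\theta=0$ for all $\theta\in(0,1]$. The bound $0\le\rho_\theta(x)\le\min(1,1/x)\in L^p$ shows that $G_n\in L^p$. It also justifies Fubini's theorem, which gives $\int hG_n=0$. The claim follows from the Hahn–Banach theorem. ∎

### Step 3. If $\lambda\in\overline{\mathcal B}^{L^p}$, then $\zeta(s)\ne0$ for $\Re s>1/p$.

For $\Re s>1/p$ and $s\ne1$, the functional
$$\ell(f)=\int_0^1f(x)\,x^{s-1}dx-\frac1{s-1}\int_1^\infty f(x)\,\frac{dx}x$$
is continuous on $L^p$, by Hölder's inequality. Since $\rho_\theta(x)=\theta/x$ for $x>1$, identity (3) gives $\ell(\rho_\theta)=-\theta^s\zeta(s)/s$. If $\zeta(s)=0$, then $\ell$ vanishes on $\overline{\mathcal B}^{L^p}$. But $\ell(\lambda)=-1/s^2\ne0$. ∎

### Step 4. If $\zeta(s)\neq0$ for $\Re s>1/p$, then $M_1\in L^r$ for all $r\in(1,p)$.

Fix $r$, and choose $\beta>1/p$ and $\varepsilon>0$ with $\beta+\varepsilon<1/r$.

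*The size of $\zeta$.* We use Vitali's theorem: a uniformly bounded sequence of holomorphic functions on a domain, converging pointwise on a nonempty open subset, converges locally uniformly on the whole domain.

Let $R$ be the rectangle $1/p<\Re z<3$, $|\Im z|<1$. For real $\tau$ with $|\tau|\ge3$, the function $\zeta(z+i\tau)$ has no zero or pole in $R$. Hence
$$f_\tau(z)=\exp\frac{\log\zeta(z+i\tau)}{\log|\tau|}$$
is holomorphic in $R$, where we take the logarithm given by the Euler product for $\Re z>1$.

By (4), $|\zeta(z+i\tau)|\le C|\tau|$ on $R$ for some $C=C(p)\ge1$, so $|f_\tau|\le eC$. For $\Re z>1$ we have $|\log\zeta(z+i\tau)|\le\log\zeta(\Re z)$, so $f_\tau(z)\to1$ as $|\tau|\to\infty$. By Vitali's theorem and the identity theorem, $f_\tau\to1$ uniformly on the segment $[\beta,2]$, along every sequence with $|\tau|\to\infty$. Taking absolute values,
$$|\zeta(\sigma+i\tau)|=|\tau|^{o(1)}\qquad\text{uniformly for }\beta\le\sigma\le2 .$$
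Thus $1/Z(s)$ is holomorphic and $O(|s|^{-2+\varepsilon/2})$ on the strip $\beta\le\Re s\le2$.

*The size of $M$.* By (2), $1/Z(2+i\tau)$ is the Fourier transform of the continuous integrable function $e^{-v}\gamma(e^v)$, extended by zero to $v<0$. The bound just proved lets us apply Fourier inversion and then move the line of integration from $\Re s=2$ to $\Re s=\beta$:
$$\gamma(t)=\frac1{2\pi i}\int_{\Re s=\beta}\frac{t^{s-1}}{Z(s)}\,ds\qquad(t\ge1).$$
On this line, for integers $n\ge1$,
$$|(n+1)^{s-1}-n^{s-1}|\le n^{\beta-1}\min\Big(2,\frac{|s-1|}n\Big)\le2n^{\beta-1}\Big(\frac{|s-1|}{n}\Big)^{1-\varepsilon}.$$
Since $M$ is constant on $[n,n+1)$, we obtain
$$\frac{|M(n)|}{n(n+1)}=|\gamma(n+1)-\gamma(n)|\ll n^{\beta+\varepsilon-2}\int_{\Re s=\beta}|s|^{-1-\varepsilon/2}\,|ds|\ll n^{\beta+\varepsilon-2}.$$
So $M(t)\ll t^{\beta+\varepsilon}$. As $r(\beta+\varepsilon)<1$, the integral $\|M_1\|_r^r=\int_1^\infty|M(t)|^rt^{-2}dt$ is finite. ∎

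### Step 5. If $G_n\to\lambda$ in $L^p$, then $\zeta(s)\ne0$ for $\Re s\ge1/p$.

By (1),
$$\|G_n-\lambda\|_p^p\ge\int_{1/n}^\infty\frac{|\gamma(n)|^p}{x^p}\,dx=\frac{|\gamma(n)|^p\,n^{p-1}}{p-1}.$$
Also $|\gamma(t)-\gamma(n)|\le1/n$ for $n\le t\le n+1$. Hence $\gamma(t)=o(t^{1/p-1})$. The integral in (2) is therefore holomorphic for $\Re s>1/p$, and (2) holds in that half-plane.

Suppose $\zeta(s_0)=0$ with $\Re s_0\ge1/p$. Then $|Z(s_0+\varepsilon)|\le K\varepsilon$ for some $K$ and all $\varepsilon\in(0,1)$. Given $\delta>0$, choose $t_0\ge1$ such that $|\gamma(t)|\le\delta t^{1/p-1}$ for $t\ge t_0$. At $s=s_0+\varepsilon$, identity (2) gives
$$1\le K\varepsilon\Big(\int_1^{t_0}|\gamma(t)|\,dt+\frac\delta\varepsilon\Big).$$
Letting $\varepsilon\to0$ yields $1\le K\delta$, which is false for small $\delta$. ∎

### Conclusion

Steps 1 and 2 give (a). Steps 3 and 4 give (b). Step 4, followed by Step 1 with $r$ in place of $p$, gives (c). Step 5 is (d). The Theorem is proved. ∎

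The companion results [1, Propositions 2.2 and 2.3] need no further work. By Steps 1 and 5, $M_1\in L^p$ excludes zeros in $\Re s\ge1/p$. Together with Step 4, this shows that $\zeta(s)\ne0$ for $\Re s>1/p$ if and only if $M_1\in L^r$ for all $r\in(1,p)$.

## Appendix. Subsequences

By (d), $G_n$ does not tend to $\lambda$ in $L^2$. Báez-Duarte [1, §4.1] left open whether a subsequence can, and expected that none does. Identity (1) and one test function settle this. I have not found the result elsewhere. The use of a spectral gap is suggested by the unitary operator in [1, §4] and by Burnol's work on Sonine spaces [8].

**Proposition.** *Let $1<p<\infty$, and let $\zeta(s)=0$ with $0<\sigma=\Re s<1$. Then*
$$\|G_n-\lambda\|_p\gg_{p,s}n^{\sigma-1/p}\qquad\text{for all sufficiently large }n .$$
*In particular, since $\zeta$ has zeros on the critical line, $\liminf_n\|G_n-\lambda\|_2>0$.*

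*Proof.* Let $w$ be the odd function equal to $0$ on $[0,1]$ and to $y^{-s-1}$ for $y>1$. Let $\psi$ be an even Schwartz function with $\int\psi=1$ whose transform $\hat\psi(\xi)=\int\psi(y)e^{-2\pi i\xi y}dy$ vanishes for $|\xi|\ge1$. Put
$$b_0=w*\psi,\qquad b(y)=\frac{b_0(y)-\frac12b_0(y/2)}{1-2^s},\qquad h(y)=y^{-s-1}-b(y)\quad(y>0).$$
Then $b$ is odd, bounded and integrable, $\int_0^\infty b=0$, and $\hat b(\xi)=0$ for $|\xi|\ge1$. Splitting $b_0(y)-w(y)=\int(w(y-u)-w(y))\psi(u)\,du$ at $|u|=y/2$ shows that $h(y)\ll y^{-2}$ for $y\ge1$.

The series $\frac12-\sum_{k\ge1}\frac{\sin2\pi ku}{\pi k}$ converges boundedly to $\{u\}$ off the integers. Hence $\int_0^\infty\{ay\}b(y)\,dy=0$ for $a\ge1$. By (3) with $\theta=1$ and a change of variable, $\int_0^\infty\{ay\}y^{-s-1}dy=-a^s\zeta(s)/s=0$. Therefore
$$\int_0^\infty\{ay\}\,h(y)\,dy=0\qquad(a\ge1).\tag{5}$$

Now put
$$E(y)=(G_n-\lambda)\Big(\frac1{ny}\Big)=\int_{1/n}^1M_1(\theta)\{n\theta y\}\frac{d\theta}\theta+\log^+(ny).$$
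By (5), Fubini's theorem and the bound $b(y)\ll(1+y)^{-1-\sigma}$,
$$\int_0^\infty Eh=\int_0^\infty\log^+(ny)\,h(y)\,dy=\frac{n^s}{s^2}+O(\log2n).$$

On the other hand, let $N=n^{1/p}\|G_n-\lambda\|_p$, so that $N^p=\int_0^\infty|E|^py^{-2}dy$. By (1), $E(y)=cy$ on $(0,1]$ with $c=n\gamma(n)$, and so $|c|\ll N$. Hölder's inequality then gives
$$\Big|\int_0^\infty Eh\Big|\ll|c|\int_0^1y^{-\sigma}dy+\int_1^\infty|E(y)|\,\frac{dy}{y^2}\ll N .$$
Thus $N\gg n^\sigma$ for all large $n$. ∎
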